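\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf A short proof of the GKM theorem for\\[4pt]
generalized equivariant cohomologies}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.} Harada, Henriques and Holm extended the
theorem of Goresky, Kottwitz and MacPherson to multiplicative
equivariant cohomology theories $E_G^*$ and to $G$-spaces $X$ glued
from disc bundles. Their theorem presents $E_G^*(X)$ by congruences
modulo Euler classes. We give a short proof of it in full generality.
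The coprimality hypothesis is read as saying that a class on an
attaching sphere bundle is determined by its restrictions to certain
sphere subbundles. One Mayer--Vietoris sequence then gives injectivity,
the necessity of the congruences and their sufficiency at the same time.
\end{quote}
}

\section{Introduction and Background}\label{se:intro}

The purpose of this note is to simplify the proof of the main theorem
of Harada, Henriques and Holm \cite[Theorem~3.1]{HHH}. That theorem
concerns a $G$-space $X$ assembled from the disc bundles of vector
bundles $V_i\to F_i$. Each $V_i$ is a sum of bundles $V_{ij}$, and the
sphere bundle $S(V_{ij})$ is glued to an earlier base $F_j$ through a
map $f_{ij}:F_i\to F_j$. Under a coprimality hypothesis on Euler
classes, an element of $E_G^*(X)$ is then the same thing as a family of
elements $x_i\in E_G^*(F_i)$ with
\begin{equation}\label{eq:intro}
e(V_{ij})\ \big|\ x_i-f_{ij}^*(x_j)\qquad\text{for all } j<i.
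\end{equation}
For torus actions and ordinary equivariant cohomology, these are the
relations found by Goresky, Kottwitz and MacPherson \cite{GKM}. The
general statement is applied in \cite{HHH} to the equivariant
cohomology, $K$-theory and cobordism of Kac--Moody flag varieties. For
later uses, see \cite{HHRW,Low}.

The proof in \cite{HHH} has four parts. Injectivity of the restriction
to the $F_i$ is established as a separate theorem, by an induction, the
Five Lemma and a passage to the limit. Next, the cohomology of a space
with two strata is computed from a diagram of split exact sequences.
This computation is applied to auxiliary subspaces
$F_j\cup D(V_{ij})$ to show that \eqref{eq:intro} is necessary.
Finally, a second induction, with a third diagram of exact sequences,
shows that \eqref{eq:intro} is sufficient. The later proofs that we
know of in comparable generality \cite{SS,BS} follow the same plan.

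We work on the sphere bundles instead. A class on the lower strata and
a class on $F_i$ can be glued when they agree on $S(V_i)$, and only
then, and the glued class is unique. Coprimality says that agreement on
$S(V_i)$ may be tested on the $S(V_{ij})$. Agreement on $S(V_{ij})$ is
the relation \eqref{eq:intro}. Each of these steps is an equivalence,
so a single induction proves the whole theorem. There is no separate
injectivity theorem, no computation for two strata, no auxiliary
subspace of $X$ for each edge, and no comparison of exact sequences.
What we keep from \cite{HHH} is the use of induction over the strata,
of the Thom isomorphism and of Milnor's theorem on limits. Other
antecedents are credited in Remark~\ref{re:earlier}.

Section~\ref{se:strat} fixes notation and states the standard facts
that we need. Section~\ref{se:GKM} contains the theorem and its proof,
and Section~\ref{se:example} follows the proof through an example.

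\section{Stratified spaces and their cohomology}\label{se:strat}

Throughout, $G$ is a topological group, all spaces, maps and bundles
are $G$-equivariant, and $E_G^*$ is an equivariant cohomology theory
\cite[Chapter~XIII]{May} whose cup product is commutative in the graded
sense. Products and inverse limits of graded groups are formed degree
by degree. For a vector bundle $V\to F$, we write $D(V)$ and $S(V)$ for
the disc and sphere bundles and $\pi:S(V)\to F$ for the projection, and
we regard $F$ as the zero section of $D(V)$. If $V$ is $E$-oriented,
with Thom class $u\in E_G^*(D(V),S(V))$, its Euler class is
$e(V)=u|_F$. The zero bundle has $S(0)=\emptyset$ and $e(0)=1$.

Let $I$ be a poset in which every element $i$ has a finite number
$h(i)$ of predecessors $j<i$. As in \cite[Section~2]{HHH}, a
{\em stratification} $X=\bigcup_{i\in I}X_i$ with quotients the Thom
spaces of bundles $V_i\to F_i$ is a presentation of $X$ as the space
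glued from $\coprod_i D(V_i)$ by attaching maps $\varphi_i$:
\[
X_i=X_{<i}\cup_{\varphi_i}D(V_i),\qquad
\varphi_i:S(V_i)\to X_{<i}:=\bigcup_{j<i}X_j,\qquad
X=\varinjlim X_i .
\]
Since $j<i$ implies $h(j)<h(i)$, the gluings can be carried out in
order of increasing $h$. Thus $X$ is the colimit of the spaces
\[
Y_n:=\bigcup_{h(i)<n}X_i,\qquad
\emptyset=Y_0\subseteq Y_1\subseteq Y_2\subseteq\cdots,
\]
and $Y_{n+1}$ is obtained from $Y_n$ by attaching all the $D(V_i)$ with
$h(i)=n$. When $I=\{1,2,3,\dots\}$, we simply have $Y_n=X_n$.

We use three standard facts. None of them involves a hypothesis on
Euler classes.

\medskip\noindent{\bf The Thom isomorphism}
\cite[Chapter~XVI, Theorem~9.2]{May}. If $V\to F$ is $E$-oriented,
multiplication by $u$ is an isomorphism
$E_G^*(F)\to E_G^*(D(V),S(V))$.

\medskip\noindent{\bf The Mayer--Vietoris sequence.} The space
$Y_{n+1}$ is the double mapping cylinder of
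$Y_n\leftarrow\coprod S(V_i)\to\coprod F_i$, where $i$ ranges over the
indices with $h(i)=n$. So there is a long exact sequence
\begin{equation}\label{eq:MV}
\cdots\to E_G^*(Y_{n+1})\xrightarrow{\,r\,}
E_G^*(Y_n)\times\!\!\prod_{h(i)=n}\!\!E_G^*(F_i)\xrightarrow{\,d\,}
\!\prod_{h(i)=n}\!\!E_G^*(S(V_i))\to\cdots,
\end{equation}
where $r$ is restriction and
$d\big(y,(x_i)\big)=\big(\pi_i^*x_i-\varphi_i^*y\big)$.

\medskip\noindent{\bf Milnor's theorem} \cite{Mil}. If all the maps
$E_G^*(Y_{n+1})\to E_G^*(Y_n)$ are onto, then
$E_G^*(X)\to\varprojlim E_G^*(Y_n)$ is an isomorphism. (The inclusions
$Y_n\subseteq Y_{n+1}$ are $G$-cofibrations, and Milnor's telescope
argument uses only the axioms of a cohomology theory.)

\section{The description of $E_G^*(X)$ by congruences}\label{se:GKM}

The hypotheses are those of \cite{HHH}, numbered in the same way.

\begin{assumption}\label{as:strat}
$X$ has a stratification as in Section~\ref{se:strat}, with bundles
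$V_i\to F_i$ and attaching maps $\varphi_i$.
\end{assumption}

\begin{assumption}\label{as:sum}
Each $V_i$ is $E$-oriented and is a direct sum $\bigoplus_{j<i}V_{ij}$
of $E$-oriented bundles over $F_i$, some of which may be zero. Thus
$\pi_i:S(V_i)\to F_i$ restricts to the projections
$\pi_{ij}:S(V_{ij})\to F_i$.
\end{assumption}

\begin{assumption}\label{as:attach}
For $j<i$, the restriction of $\varphi_i$ to $S(V_{ij})$ equals
$f_{ij}\circ\pi_{ij}$ for a map $f_{ij}:F_i\to F_j\subseteq X_{<i}$.
\end{assumption}

\begin{assumption}\label{as:euler}
No $e(V_{ij})$ is a zero divisor in $E_G^*(F_i)$, and an element of
this ring is divisible by $e(V_i)$ if and only if it is divisible by
$e(V_{ij})$ for every $j<i$.
\end{assumption}

\begin{theorem}[Harada--Henriques--Holm]\label{th:GKM}
Under Assumptions~\ref{as:strat}--\ref{as:euler}, restriction to the
subspaces $F_i$ is an isomorphism from $E_G^*(X)$ onto the ring
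\[
R:=\Big\{(x_i)\in\prod_{i\in I}E_G^*(F_i)\ :\
e(V_{ij})\mid x_i-f_{ij}^*(x_j)\ \text{ whenever } j<i\Big\}.
\]
\end{theorem}

\begin{remark}\label{re:earlier}
The ideas in the proof below have several antecedents besides
\cite{HHH}.
\begin{enumerate}
\item[A.] Breaking up a long exact sequence by means of an Euler class
that is not a zero divisor is due to Atiyah and Bott \cite{AB}.

\item[B.] The closest earlier work is that of Vezzosi and Vistoli
\cite[Theorem~1]{VV}. They express the equivariant algebraic
$K$-theory of a regular algebraic space, acted on by a diagonalizable
group, as an iterated fiber product over its strata. With further work
they obtain a description of GKM type for smooth proper varieties. A
similar fiber product is a standard tool for Chow rings of stacks; see
for instance \cite[Lemma~2.23]{Ful}. Our use of \eqref{eq:MV} is the
topological counterpart of this gluing principle.

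\item[C.] Braden and MacPherson \cite{BM} compute equivariant
intersection cohomology one stratum at a time, describing the
cohomology of a punctured neighborhood in terms of the adjacent edges
of the moment graph. Statement \eqref{eq:detect} below plays the same
role here.
\end{enumerate}
\end{remark}

We first record the familiar consequence of the Gysin sequence that
turns divisibility into vanishing on a sphere bundle.

\begin{lemma}\label{le:gysin}
Let $V\to F$ be $E$-oriented. The kernel of
$\pi^*:E_G^*(F)\to E_G^*(S(V))$ consists of the multiples of $e(V)$.
If $e(V)$ is not a zero divisor, then $\pi^*$ is onto.
\end{lemma}

\begin{proof}
By the Thom isomorphism and the equivalence $D(V)\simeq F$, the exact
sequence of the pair $(D(V),S(V))$ reads, with degree shifts omitted,
\[
E_G^*(F)\xrightarrow{\cdot e(V)}E_G^*(F)\xrightarrow{\ \pi^*\ }
E_G^*(S(V))\xrightarrow{\ \delta\ }E_G^*(F)
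\xrightarrow{\cdot e(V)}E_G^*(F).
\]
This gives the kernel. If the last map is injective, then $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:GKM}]
By Assumption~\ref{as:euler}, $e(V_i)$ divides the finite product
$\prod_{j<i}e(V_{ij})$, and so is not a zero divisor. By the lemma,
every class on $S(V_i)$ therefore has the form $\pi_i^*z$. This class
is zero exactly when $e(V_i)\mid z$, and its restriction $\pi_{ij}^*z$
to $S(V_{ij})$ is zero exactly when $e(V_{ij})\mid z$. So
Assumption~\ref{as:euler} tells us that
\begin{equation}\label{eq:detect}
\text{\em a class on $S(V_i)$ is zero if and only if it is zero on
each $S(V_{ij})$.}
\end{equation}

Define $R_n$ in the same way as $R$, using only the indices with
$h(i)<n$. We show by induction that restriction identifies
$E_G^*(Y_n)$ with $R_n$. For $n=0$ both are zero. Suppose that the
claim holds for $n$.

Since the maps $\pi_i^*$ are onto, the map $d$ in \eqref{eq:MV} is onto
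in every degree, so $r$ is an isomorphism onto $\ker d$. Thus a class
on $Y_{n+1}$ is the same thing as a class $y$ on $Y_n$, that is, an
element $(x_j)\in R_n$, together with classes $x_i\in E_G^*(F_i)$, for
$h(i)=n$, such that
\begin{equation}\label{eq:glue}
\pi_i^*x_i-\varphi_i^*y=0\quad\text{in } E_G^*(S(V_i)).
\end{equation}
By \eqref{eq:detect}, this equation may be tested on the $S(V_{ij})$.
There, by Assumption~\ref{as:attach}, it becomes
\[
\pi_{ij}^*\big(x_i-f_{ij}^*(x_j)\big)=0,
\]
which by the lemma means that $e(V_{ij})\mid x_i-f_{ij}^*(x_j)$. These
are the conditions that define $R_{n+1}$ inside
$R_n\times\prod_{h(i)=n}E_G^*(F_i)$, so the claim holds for $n+1$.

Finally, as $\pi_i^*$ is onto, \eqref{eq:glue} has a solution $x_i$ for
every $y$. Hence every class on $Y_n$ extends to $Y_{n+1}$, and
Milnor's theorem gives $E_G^*(X)\cong\varprojlim R_n=R$.
\end{proof}

\begin{remark}
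The proof never uses that $V_i$ is the direct sum of the $V_{ij}$, only
that they are subbundles of it. Nor does it need any compatibility
among the orientations, or countability of $I$.
\end{remark}

\section{An example}\label{se:example}

Let $T=(S^1)^3$ act on $X=\C\PP^2$ by scaling the coordinates, and take
$E_T^*=H_T^*(-;\Z)$, with coefficient ring $H_T^*=\Z[t_1,t_2,t_3]$. We
use the stratification $X_i=\C\PP^{i-1}$ for $i=1,2,3$. Here $F_i$ is
the $i$th coordinate point and $V_{ij}$ is the line of weight
$t_j-t_i$. The last attaching map $\varphi_3:S^3\to\C\PP^1$ is the Hopf
map, and the circles $S(V_{31})$ and $S(V_{32})$ are its fibers over
$F_1$ and $F_2$. Statement \eqref{eq:detect} is the injectivity of
\[
H_T^*(S^3)=\frac{H_T^*}{\big((t_1-t_3)(t_2-t_3)\big)}
\ \longrightarrow\
\frac{H_T^*}{(t_1-t_3)}\times\frac{H_T^*}{(t_2-t_3)}.
\]

A class $y$ on $\C\PP^1$ is a pair $(x_1,x_2)$ with
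$x_2=x_1+c\,(t_1-t_2)$ for some $c\in H_T^*$. Its pullback
$\varphi_3^*y$ restricts to $x_1$ and $x_2$ on the two circles. The
polynomial $x_1+c\,(t_1-t_3)$ has the same restrictions, and so
represents $\varphi_3^*y$. The gluing equation \eqref{eq:glue} is
therefore
\[
x_3\equiv x_1+c\,(t_1-t_3)\pmod{(t_1-t_3)(t_2-t_3)}.
\]
Testing it on the two circles gives the two remaining relations of
Theorem~\ref{th:GKM}, namely $t_1-t_3\mid x_3-x_1$ and
$t_2-t_3\mid x_3-x_2$.

\end{document}
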